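# The parameterized complexity of Subgraph Isomorphism, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marx and Pilipczuk classified Subgraph Isomorphism with respect to ten parameters of the pattern and the host. They showed that 11 algorithms and 17 hardness results determine, for every way of placing these parameters in the multiplier and the exponent of the running time, whether such an algorithm exists. Their proof combines long constructions with a computer search. We give a short proof of the whole classification. The search becomes an argument with four cases. The algorithms for hosts of bounded degree and feedback vertex set number come from a single dynamic program, run on decompositions whose bags are covered by few root paths of a forest. The eleven nonclassical hardness results come from one circulation problem on the grid.

## 1 Introduction

An *embedding* of a pattern $H$ into a host $G$ is an injection $V(H)\to V(G)$ that sends edges to edges. Subgraph Isomorphism asks whether one exists. Its tractable cases use parameters in quite different ways. Color coding [AYZ] takes time $2^{O(|V(H)|)}n^{O(\mathrm{tw}(H))}$, while Matoušek and Thomas [MT] achieve $f(\Delta(H))\,n^{O(\mathrm{tw}(G))}$ for connected $H$. Marx and Pilipczuk [MP] determined all results of this shape. We know of no other proof of their classification.

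**The framework.** The parameters are:

- the number of vertices (for $H$ only), the number of components $\mathrm{cc}$, and the maximum degree $\Delta$;
- the feedback vertex set number $\mathrm{fvs}$, pathwidth $\mathrm{pw}$, treewidth $\mathrm{tw}$, and cliquewidth $\mathrm{cw}$;
- the genus, and the orders $\mathrm{hadw}$ and $\mathrm{hadw}_T$ of the largest clique minor and topological clique minor.

Five constraints may be imposed on either graph: connected, planar, forest, subcubic, and $\Delta\le2$.

A *description* consists of a set of constraints and two lists of parameters, the *multiplier* $\bar x$ and the *exponent* $\bar y$. Each parameter is listed at most once. An algorithm is *compatible* with the description if it takes time $f_1(\bar x)\,n^{f_2(\bar y)}$ on the instances obeying the constraints, for computable $f_1,f_2$. Section 2.2 recalls when one description is *stronger* than another.

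**Results.** Table 1 lists the descriptions of [MP] in their original order. A linear forest is a forest with $\Delta\le 2$.

| | Multiplier | Exponent | Constraints |
|---|---|---|---|
| P1 | $\lvert V(H)\rvert$, cw(G) | | |
| P2 | $\lvert V(H)\rvert$, $\mathrm{hadw}_T(G)$ | | |
| P3 | $\lvert V(H)\rvert$ | tw(H) | |
| P4 | cc(H), Δ(H) | tw(G) | |
| P5 | | cc(G) | Δ(G) ≤ 2 |
| P6 | tw(G) | cc(H) | Δ(H) ≤ 2 |
| P7 | | cc(H), cw(G) | Δ(H) ≤ 2 |
| P8 | cc(H) | | G forest |
| P9 | cc(H), Δ(G), fvs(G) | | Δ(H) ≤ 2 |
| P10 | Δ(G), fvs(G) | cc(H), genus(G) | |
| P11 | Δ(G), fvs(G) | cc(H), Δ(H), hadw(G) | |
| N1 | cc(G) | | G linear forest |
| N2 | | pw(G), fvs(G) | H tree; G planar |
| N3 | | pw(G) | Δ(H) ≤ 2; G subcubic tree |
| N4 | | | H path; G planar, subcubic |
| N5 | $\lvert V(H)\rvert$ | cw(H) | H connected |
| N6 | cw(G) | | H path |
| N7 | cc(H), pw(G), fvs(G) | pw(H) | H forest; G connected, planar, subcubic |
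| N8 | Δ(G), pw(G), fvs(G), genus(G) | pw(H), hadw(G) | H tree |
| N9 | pw(G), fvs(G), genus(G) | pw(H) | H tree; G subcubic |
| N10 | Δ(G), pw(G), fvs(G), genus(G) | pw(H), cw(G) | H subcubic tree |
| N11 | pw(G), fvs(G) | pw(H) | H subcubic tree; G planar |
| N12 | pw(G) | pw(H) | H tree; G planar, subcubic |
| N13 | $\lvert V(H)\rvert$ | | H connected, planar, subcubic |
| N14 | cc(H), pw(G), fvs(G) | | H linear forest; G connected, planar |
| N15 | cc(H), pw(G) | | H linear forest; G connected, planar, subcubic |
| N16 | cc(H), pw(G), fvs(G), genus(G) | cw(G) | H linear forest; G connected |
| N17 | cc(H), Δ(G), pw(G), genus(G) | cw(G) | H linear forest; G connected |

*Table 1. The positive and negative rows.*

**Theorem 1.1** (Marx and Pilipczuk [MP]).

1. *Each of P1–P11 has a compatible algorithm. For P8 it is randomized, with false negatives only.*
2. *None of N1–N17 has a compatible algorithm, assuming $\mathrm{P}\ne\mathrm{NP}$ for N2–N4 and $\mathrm{FPT}\ne\mathrm{W}[1]$ for the others.*
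3. *For every description $D$, either some positive row is stronger than $D$, or $D$ is stronger than some negative row.*

Part 3 is verified by a program in [MP]. We prove all three parts without using any lemma of that paper. Like [MP], we quote P1–P3, Courcelle's theorem, the graph minor structure theorem, and the hardness of a few classical problems.

**Algorithms.** The hardest rows are P10 and P11. The key observation of [MP] is that, along a spanning tree of $H$, a vertex determines its ancestors. They exploit it through a constraint satisfaction problem, using edge coloring, color coding, surgery on embedded graphs, and a refined structure theorem.

We apply the observation directly to the Matoušek–Thomas dynamic program. If a bag is covered by $c$ root paths, only $n^c$ preimages of the bag need to be tried. The required decompositions come from the spanning-tree argument for surfaces of Eppstein [E], in the form given by Dujmović, Morin and Wood [DMW], and from Grohe's treatment of vortices [G].

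**Hardness proofs.** We reduce from Grid Circulation, a variant of Planar Arc Supply [BLP] and of its exact version in [MP]. Related planar flow problems are studied in [JKK+]. Face potentials prove its hardness in one paragraph, and three constructions then give N7–N17.

We take from [MP] the two arc gadgets, the idea of a selection comb, and the use of a biclique to lower cliquewidth. The savings come from simpler rigidity arguments, each covering the planar and the biclique host at once, and from deducing N11 and N12 from the reduction for paths.

**Organization.** Section 2 defines the ordering and proves part 3. Sections 3 and 4 prove part 1, and Sections 5 and 6 prove part 2.

## 2 Preliminaries

### 2.1 Notation

The input size is $n\ge2$. To *guess* an object means to try all possibilities. A tree decomposition is written $(T,\beta)$. In a rooted forest, a *root path* leads from a vertex to its root. We use the fact that hanging graphs of pathwidth at most $c$ from distinct vertices of a path gives pathwidth at most $c+1$.

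### 2.2 Ordering of descriptions

Following [MP], $D'$ is *stronger* than $D$ if it arises from $D$ by a sequence of these operations:

- (a) deleting a parameter or a constraint;
- (b) moving a parameter from the exponent to the multiplier;
- (c) adding to either list a parameter that a present constraint bounds;
- (d) adding a parameter or a constraint by one of the rules below.

A parameter derived from other parameters joins their list. One derived from a constraint may join either list. The rules are:

1. A parameter of $G$ other than cw and cc yields the same parameter of $H$. So does a constraint other than connectivity. Connectivity of $H$ yields connectivity of $G$.
2. The constraints "$\Delta\le2$" and "forest" each yield tw, cw, genus, hadw, $\mathrm{hadw}_T$ and planarity. The first also yields pw and "subcubic", and the second also yields fvs.
3. The number of vertices yields every parameter. Further, pw → tw, fvs → tw, tw → cw, tw → hadw, genus → hadw, hadw → $\mathrm{hadw}_T$, and Δ → $\mathrm{hadw}_T$. Finally, cw and $\mathrm{hadw}_T$ together yield tw.

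An algorithm for $D'$ gives one for $D$. For (b), bound the multiplier by a product of univariate functions and use $f(x)\le n^{f(x)}$. In rule 1, the parameters concerned are monotone under subgraphs and computable in FPT time, so we may reject if $H$ has the larger value. A connected $H$ can be sought in each component of $G$ separately. Rules 2 and 3 are standard inequalities, the last due to Gurski and Wanke [GW].

### 2.3 The table covers all descriptions

*Saturate* a description by applying (c) and (d) exhaustively. Call a parameter *fixed* if it is then in the exponent. Call it *bounded* if it is in either list or follows by the rules from listed parameters.

Then $D'$ is stronger than $D$ provided that, in the saturated $D$, the constraints of $D'$ are present, its exponent parameters are fixed, and its multiplier parameters are bounded. Indeed, we saturate, move and delete. There is one proviso: if the two premises of the last rule lie in different lists, one must first leave the exponent. We need this only to reach P6, whose exponent is just $\mathrm{cc}(H)$, so nothing is lost.

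The rules give three facts about each of the two graphs. They also hold with "bounded" in place of "fixed".

- **(F1)** If cw is not fixed, only cc, Δ, genus, hadw and $\mathrm{hadw}_T$ can be fixed. The only possible constraints are connected, planar and subcubic.
- **(F2)** If $\mathrm{hadw}_T$ is not fixed, only cc and cw can be fixed. The only possible constraint is connected.
- **(F3)** If tw is not fixed, then (F1) or (F2) applies.

*Proof of Theorem 1.1(3).* Let $D$ be saturated. In each case we name a positive row stronger than $D$, or a negative row than which $D$ is stronger.

*Case 1: $|V(H)|$ is bounded.* One of P1–P3 applies unless $\mathrm{cw}(G)$ and $\mathrm{hadw}_T(G)$ are unbounded and $\mathrm{tw}(H)$ is not fixed. In that event no parameter of $G$ except cc is bounded. We get N13 if (F1) applies to $H$, and N5 if (F2) does.

From now on $|V(H)|$ is unbounded. After saturation, every remaining negative row makes $H$ a planar forest with all parameters except possibly $|V|$, cc and Δ fixed. All of them except N1 make $G$ connected. So, apart from N1, we need only track $\mathrm{cc}(H)$, $\Delta(H)$, and the parameters of $G$ other than cc, with the corresponding constraints.

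*Case 2: $\mathrm{cc}(H)$ is unbounded.* Without the constraint $\Delta(G)\le2$ we get N3. With it, we get P5 if $\mathrm{cc}(G)$ is fixed, and N1 otherwise.

*Case 3: $\mathrm{cc}(H)$ is bounded and $\mathrm{tw}(G)$ is fixed.* If $G$ is constrained to be a forest, P8 applies. If $\Delta(H)$ is bounded, P4 applies. Otherwise $\Delta(G)$ is unbounded as well, and we get N2.

*Case 4: $\mathrm{cc}(H)$ is bounded and $\mathrm{tw}(G)$ is not fixed.* If $\mathrm{cw}(G)$ is unbounded, (F1) gives N4. If $\mathrm{cw}(G)$ is bounded but not fixed and $\mathrm{hadw}_T(G)$ is unbounded, (F2) gives N6. Two possibilities remain:

- (α) $\mathrm{cw}(G)$ is fixed, so (F2) applies to $G$;
- (β) $\mathrm{cw}(G)$ is not fixed, so (F1) applies to $G$, and $\mathrm{tw}(G)$ is bounded.

If the constraint $\Delta(H)\le2$ is present, use the first line that applies:

| | (α) | (β) |
|---|---|---|
| cc(H) fixed | P7 | P6 |
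| Δ(G) unbounded | N16 | N14 |
| fvs(G) unbounded | N17 | N15 |
| otherwise | P9 | P9 |

If it is absent, (α) gives N10. For (β), again use the first line that applies:

| | (β) |
|---|---|
| Δ(G) unbounded | N11 |
| fvs(G) unbounded | N12 |
| cc(H) not fixed | N7 |
| genus(G) fixed | P10 |
| hadw(G) not fixed | N9 |
| Δ(H) fixed | P11 |
| otherwise, so that Δ(G) is not fixed either | N8 |

This exhausts all descriptions. ∎

### 2.4 Pinning vertices

**Lemma 2.1.** *Let $r_1,\dots,r_p$ be distinct vertices of $H$, each of degree 2 and with a neighbor that is not a leaf. Let $r'_1,\dots,r'_p$ be distinct vertices of $G$, and put $N=|V(G)|$. At each of $r_i$ and $r_i'$ attach a path of length $(p+i)N$, and give its far end two new leaves. The new instance is positive if and only if some embedding of $H$ into $G$ sends every $r_i$ to $r_i'$.*

*Proof.* Sufficiency is clear. For necessity, the $i$-th attached path of the pattern has ends of degree 3. So each end of its image is a vertex of $G$ or a far end.

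A path between two vertices of $G$ is shorter than $N$, and one between two far ends is longer than $2pN$. A path from the $j$-th far end to a vertex of $G$ has length $(p+j)N+\delta$ with $0\le\delta<N$, and $\delta=0$ only if it stops at $r_j'$. Hence the image is the $i$-th attached path of the host.

The vertex $r_i$ cannot go to the far end, whose other neighbors are leaves. So the attached trees map onto the attached trees, and $H$ maps into $G$ as required. ∎

## 3 Positive results

### 3.1 Known and easy results

Containing $H$ is a first-order property. First-order model checking is FPT when parameterized by the formula together with cliquewidth [CMR, OS], or together with an excluded topological minor [DKT]. This gives **P1** and **P2**. Row **P3** is color coding [AYZ].

*Proof of P5.* Reject if $\Delta(H)>2$. Each cycle of $H$ must occupy a component of $G$ that is a cycle of the same length, so remove such pairs. A set of paths fits into a component exactly when its total order is at most that of the component. Process the paths one at a time, keeping the at most $(n+1)^{\mathrm{cc}(G)}$ vectors of remaining capacities. ∎

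The next lemma is the dynamic program of [MT], with lists added. The *trace* of an embedding $\eta$ on a bag is the restriction of the partial map $\eta^{-1}$ to that bag.

**Lemma 3.1.** *Let $(T,\beta)$ be a tree decomposition of $G$ with bags of size at most $w$. Suppose each node $t$ has a list of at most $\ell$ partial injections from $\beta(t)$ to $V(H)$. There is a test, running in time $(2^{\mathrm{cc}(H)+w\Delta(H)}\,\ell\,n\,|T|)^{O(1)}$, that accepts if some embedding has all its traces in the lists, and rejects if there is no embedding at all.*

*Proof.* Root $T$ and duplicate nodes until each has at most two children. Let $G_t$ be induced by the bags at and below $t$.

A *state* at $t$ is a pair $(\tau,U)$. Here $\tau$ is a listed map with image $X$ such that $\tau^{-1}$ embeds $H[X]$, and $U$ is the vertex set of a union of components of $H-X$. There are at most $\mathrm{cc}(H)+w\Delta(H)$ such components.

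Working upwards, mark $(\tau,U)$ if each child $t_i$ has a marked state $(\tau_i,U_i)$, with image $X_i$, such that the following hold for $W_i=U_i\cup\tau_i(\beta(t_i)\setminus\beta(t))$:

- $\tau_i$ and $\tau$ coincide as partial maps on $\beta(t_i)\cap\beta(t)$;
- $U$ is the disjoint union of the sets $W_i$, and in particular is empty at a leaf;
- all neighbors of $W_i$ in $H$ lie in $X_i\cup U_i$.

Accept if a marked state at the root has $X\cup U=V(H)$.

By induction, a marked state gives an embedding of $H[X\cup U]$ into $G_t$ with trace $\tau$. Indeed, the children's embeddings send the sets $W_i$ into the disjoint sets $V(G_{t_i})\setminus\beta(t)$ and otherwise agree with $\tau^{-1}$. The third condition accounts for all edges meeting $U$.

Conversely, if all traces of $\eta$ are listed, then its trace at $t$ together with $U=\eta^{-1}(V(G_t)\setminus\beta(t))$ is marked for every $t$. ∎

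*Proof of P4.* Compute an optimal decomposition and list all of the at most $(n+1)^w$ partial injections. Note that $2^{w\Delta}\le2^{w^2}2^{\Delta^2}$. ∎

### 3.2 Packing paths and cycles

Here $\Delta(H)\le2$, and $H_1,\dots,H_c$ are the components of $H$.

*Proof of P6.* An $\mathrm{MSO}_2$ formula depending only on $c$ and the types of the $H_i$ says that $X_1,\dots,X_c$ are disjoint and that each $G[X_i]$ has a Hamiltonian path or cycle, as appropriate.

Courcelle's theorem [C] provides a finite tree automaton, computable from the formula and $\mathrm{tw}(G)$, that checks it on a decomposition in which each vertex is labeled once with the sets containing it. As in [ALS], store for each node and automaton state the attainable vectors of set sizes. This takes time $f(\mathrm{tw}(G),c)\,n^{O(c)}$. Accept if the vector $(|V(H_i)|)_i$ is attained in an accepting state. ∎

*Proof of P7.* Compute a clique expression with $w\le f(\mathrm{cw}(G))$ labels [OS]. We adapt the algorithm for Hamiltonian paths [EGW].

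A partial solution consists of disjoint subgraphs $Q_1,\dots,Q_c$, each a single cycle or a linear forest. Its *signature* records for each $i$ the order of $Q_i$, whether $Q_i$ is a cycle, and the number of its paths with each pair of end labels. There are $n^{O(cw^2)}$ signatures, and we compute the attainable ones for every subexpression.

Relabeling is immediate. At a disjoint union we add signatures, combining a cycle only with an empty $Q_i$. At a join of labels $a$ and $b$ we close the set of signatures under two moves:

- link two paths of some $Q_i$ through ends labeled $a$ and $b$;
- close $Q_i$ to a cycle, if it is a single path on at least three vertices with ends labeled $a$ and $b$.

The available moves and their effects depend only on the signature. Every partial solution arises from an earlier one by inserting its new edges one at a time. The final signatures reveal whether $Q_i\cong H_i$ for all $i$ is attainable. ∎

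### 3.3 Packing a forest into a forest

As in [MP], the tool is algebraic matching [MVV], but a single determinant handles each step.

*Proof of P8.* We may assume that $H$ is a forest with components $H_1,\dots,H_c$. Write $H_X=\bigcup_{i\in X}H_i$. Root the components of $G$, make their roots children of a new vertex $\rho$, and let $G_v$ be the subtree at $v$.

A *branch* is a component of $H$ with a chosen root, or one of the two trees on either side of an edge of $H$, rooted at its end of that edge. We also allow the empty branch. Define two predicates:

- $\mathrm{fit}(v,S,X)$: the disjoint union of the branch $S$ and $H_X$ embeds into $G_v$, with the root of $S$ at $v$ if $S$ is nonempty;
- $\mathrm{low}(v,X)$: the forest $H_X$ embeds into $G_v-v$.

The answer is $\mathrm{low}(\rho,[c])$. The value $\mathrm{fit}(v,\emptyset,X)$ is true if and only if $\mathrm{low}(v,X)$ holds, or $\mathrm{fit}(v,S,X\setminus\{i\})$ holds for some $i\in X$ and some rooting $S$ of $H_i$.

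For the remaining values, let $v_1,\dots,v_d$ be the children of $v$. Let $S_1,\dots,S_d$ be the subtrees at the children of the root of $S$, padded with empty branches. If there are more than $d$ subtrees, the value is false. For low, all $S_j$ are empty. The value is true exactly when there are a permutation $\sigma$ and a partition $(X_1,\dots,X_d)$ of $X$, with empty parts allowed, such that $\mathrm{fit}(v_i,S_{\sigma(i)},X_i)$ holds for all $i$.

Consider the matrix
$$M_{ij}=\sum_{Y:\ \mathrm{fit}(v_i,S_j,Y)}x_{i,j,Y}\prod_{l\in Y}y_l .$$
The coefficient of $\prod_{l\in X}y_l$ in $\det M$ is a polynomial of degree at most $n$ in the variables $x$. It has one distinct monomial for each solution $(\sigma,X_1,\dots,X_d)$, so it is nonzero exactly when the value is true.

There are $N=O(2^cn^2)$ values to compute. Substitute random integers from $[2nN]$ for the variables $x$, and evaluate the determinant without divisions [B] in $\mathbb Z[y_1,\dots,y_c]/(y_1^2,\dots,y_c^2)$. By the Schwartz–Zippel lemma, all tests are correct with probability at least $1/2$. An error only removes monomials from later tests, so there are no false positives. The total time is $2^{O(c)}n^{O(1)}$. ∎

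## 4 Positive results: bounded degree and feedback vertex set

### 4.1 The skeleton

Put $m=|E(G)|-|V(G)|+\mathrm{cc}(G)$. Deleting the edges at a feedback vertex set leaves a forest, so $m\le\Delta(G)\,\mathrm{fvs}(G)$.

The *core* of $G$ is its maximal subgraph of minimum degree at least 2. The graph $G$ arises from its core by hanging trees at single vertices and adding tree components. Let $Z$ consist of the vertices of degree at least 3 in the core, together with one vertex from each component of the core that is a cycle.

The edges of the core split into *threads*: paths with both ends in $Z$, possibly equal, and no inner vertex in $Z$. Replacing threads by edges gives a multigraph with cycle rank $m$, in which each component is a single loop or has minimum degree at least 3. Hence $|Z|\le2m$, and there are at most $3m$ threads.

The *skeleton* is the graph on $Z$ in which two vertices are adjacent if a thread joins them. It is a minor of $G$. Every path of $G$ between two vertices of $Z$ with no inner vertex in $Z$ is a thread. Every component of $G-Z$ is a tree with at most two neighbors in $Z$, and if it has two, they are adjacent in the skeleton.

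*Proof of P9.* Guess which of the at most $6m$ core edges incident with $Z$ are used, at most two at each vertex of $Z$, and delete the others. What remains of the core has maximum degree at most 2. So the host now has treewidth at most 2, and P4 applies. ∎

### 4.2 Covering bags by root paths

Let $F$ be a rooted spanning forest of a graph $K$. A tree decomposition of $K$ has *$F$-width* at most $c$ if each bag is contained in a union of at most $c$ root paths of $F$.

**Lemma 4.1** (cf. [E, DMW]). *If $K$ embeds in a surface of Euler genus $g$ and $F$ has $r\ge1$ roots, then $K$ has a tree decomposition of $F$-width at most $2g+2r+1$.*

*Proof.* Add edges, allowing loops and parallel edges, until every face is a disc with at most three vertices on its boundary. A forest does not separate the surface, so the dual graph has a spanning tree $T$ that crosses no edge of $F$. By Euler's formula, exactly $g+r-1$ edges are neither in $F$ nor crossed by $T$. Let $S$ be the union of the root paths of their ends.

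Give each face the bag consisting of $S$ and the root paths of its vertices. These bags cover all vertices and edges and have the claimed $F$-width.

Let $v\notin S$, and let $F_v$ be the subtree of $F$ rooted at $v$. The bags containing $v$ belong to the faces touching $F_v$. Walk once around $F_v$, along the boundary of a thin disc containing it. The walk visits exactly these faces. Since $v\notin S$, every edge it crosses is crossed by $T$, except the edge from $v$ to its parent, which it crosses at most once. Omitting that crossing leaves a walk in $T$ through all these faces. Hence they induce a subtree of $T$. ∎

### 4.3 Excluded minors

The *torso* of a bag is the subgraph it induces, with its intersection with each adjacent bag completed to a clique. We need only the basic form of the structure theorem.

**Theorem 4.2** ([RS]; see [DKMW, Theorem 4], and [GSW] for explicit bounds). *For every $t$ there is a computable $h\ge1$ such that every graph without a $t$-clique minor has a tree decomposition of the following kind. Adjacent bags share at most $h$ vertices. Each torso, after deleting a set $A$ of at most $h$ vertices, is a union $K_0\cup K_1\cup\dots\cup K_q$ with $q\le h$, where:*

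- *$K_0$ is embedded in a surface of Euler genus at most $h$;*
- *the vortices $K_1,\dots,K_q$ are pairwise disjoint, and each has its own disc, these discs being disjoint and having interiors that avoid $K_0$;*
- *each vortex meets $K_0$ in vertices $u_1,\dots,u_s$ lying in this order on the boundary of its disc, and has a path decomposition $W_1,\dots,W_s$ with $u_j\in W_j$ and $|W_j|\le h$.*

**Lemma 4.3.** *Suppose $F$ has at most $r$ roots and each vertex has at most $d$ children. Then $K$ has a tree decomposition whose $F$-width is bounded by a computable function of $r$, $d$ and $\mathrm{hadw}(K)$.*

*Proof.* Apply Theorem 4.2. It suffices to decompose each torso into bags covered by boundedly many root paths of $F$. The intersections of adjacent bags are cliques in the torsos, so these decompositions can be glued.

Fix a bag $Y$. The neighborhood of a component of $K-Y$ lies in the intersection of $Y$ with one adjacent bag. For $v\in Y$, let $\pi(v)$ be its nearest proper ancestor in $Y$, if there is one. Then $v\pi(v)$ is an edge of the torso.

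Call $v$ an *orphan* if $\pi(v)$ is undefined or lies in $A$. An orphan is reached from a root of $F$, or from a child of a vertex of $A$, by a downward path that meets $Y$ only in $v$. There are at most $r+hd$ starting vertices. Each reaches at most $h$ orphans: only itself if it lies in $Y$, and otherwise only neighbors of its component of $K-Y$. So there are at most $h(r+hd)$ orphans.

In the disc of each vortex, draw the path $u_1\dots u_s$ and a new vertex adjacent to every $u_j$. Call the resulting embedded graph $K_0^+$. Define a rooted spanning forest $F_0$ of $K_0^+$ as follows:

- each new vertex is a root, with the vertices $u_j$ of its vortex as children;
- any other vertex $v$ is a root if it is an orphan, and has parent $\pi(v)$ otherwise.

In the last case $v$ lies in no vortex, so $v\pi(v)$ is an edge of $K_0$. The forest $F_0$ has at most $h(r+hd)+h$ roots, and Lemma 4.1 gives a decomposition of $K_0^+$ of bounded $F_0$-width.

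In every bag, delete the new vertices, replace each $u_j$ by $W_j$, and add $A$. The result is a tree decomposition of the torso, because a vortex vertex lies in $W_j$ for an interval of indices $j$, and the corresponding $u_j$ form a path in $K_0^+$.

A root path of $F_0$ contains at most one vertex $u_j$. Apart from its possible new vertex, it is contained in a root path of $F$. After the replacement it is therefore covered by $h+1$ root paths of $F$. Another $h$ paths cover $A$. ∎

### 4.4 The algorithm

*Proof of P10 and P11.* Reject if $\Delta(H)>\Delta(G)$. Choose a spanning tree and a root in each component of $H$, obtaining a rooted forest $R$.

Suppose $\eta$ is an embedding, and let $Z'\subseteq Z$ be the set of vertices of $Z$ that it uses. From $z\in Z'$, follow $\eta(R)$ towards the root. If we meet another vertex of $Z$, declare the first one to be the parent of $z$. We have reached it along a thread, whose length we denote by $d(z)$. This defines a rooted spanning forest $F$ of the subgraph $K$ of the skeleton induced by $Z'$.

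Each vertex of $F$ has at most $\Delta(H)$ children, since their threads use distinct edges of $\eta(R)$ at that vertex. Each component of $H$ contributes at most two roots to $F$. Indeed, if its root is mapped into $Z$, it contributes one. Otherwise its root is mapped into a component of $G-Z$, and it contributes only neighbors of that component. Finally:

> (∗) The preimage of the parent of $z$ is the $d(z)$-th ancestor of $\eta^{-1}(z)$ in $R$.

The algorithm guesses $Z'$ and the thread, if any, from each $z\in Z'$ to its parent. There are at most $(3m+2)^{2m}$ guesses. Discard those that do not give a forest with the above bounds on roots and children.

As $K$ has at most $2m$ vertices, we can find a tree decomposition of $K$ of minimum $F$-width $c$ by brute force. By Lemma 4.1, $c=O(\mathrm{genus}(G)+\mathrm{cc}(H))$. By Lemma 4.3, $c$ is also bounded by a function of $\mathrm{hadw}(G)$, $\Delta(H)$ and $\mathrm{cc}(H)$.

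Add the unused vertices $Z\setminus Z'$ to every bag. By (∗), the trace of $\eta$ on a bag is determined by the preimages of the lowest vertices of the at most $c$ covering root paths. So we can list at most $n^c$ candidates for it.

Now take each component of $G-Z$. Its at most two neighbors lie in a common bag. Attach there a decomposition of the component of width at most 1, with these neighbors added to all its bags. The new bags have at most four vertices, and we list all partial injections for them.

We have a decomposition of $G$ with bags of size at most $2m+4$ and lists of size $n^{O(c+1)}$. For the correct guess, all traces of $\eta$ are listed. Lemma 3.1 therefore decides the instance in total time $f(m,\Delta(H))\,2^{O(\mathrm{cc}(H))}\,n^{O(c+1)}$. The two bounds on $c$ give P10 and P11. ∎

## 5 Easy and classical negative results

These are the standard reductions, essentially as in [MP].

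*Proof of N1–N3.* Bin Packing with unary sizes is NP-hard, and W[1]-hard when parameterized by the number $k$ of bins [JKMS]. Let $B$ be the capacity. Represent an item of size $s$ by a path on $s$ vertices in $H$, and a bin by a path on $B$ vertices in $G$. This proves N1.

For N2, assume there are at least four items. Add a universal vertex to $G$, and add to $H$ a vertex adjacent to one end of each item. By its degree, the latter must map to the former. The host is planar, with $\mathrm{pw}\le2$ and $\mathrm{fvs}\le1$.

For N3, add instead a path on $k+2B+2$ vertices to both graphs. In $G$, join each of its $k$ middle vertices to an end of a different bin. The host is a subcubic tree of pathwidth at most 2. The new path is its unique longest path, so the new path of $H$ must occupy it. ∎

*Proof of N4–N6.* Row N5 is the W[1]-hardness of Clique, as cliques have cliquewidth at most 2.

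Hamiltonian Cycle is NP-hard on planar cubic graphs [GJT], and W[1]-hard when parameterized by cliquewidth [FGLS]. Guess an edge $uv$ of the cycle, delete it, attach a leaf to each of $u$ and $v$, and ask for a Hamiltonian path. This preserves planarity and maximum degree and adds at most a constant to the cliquewidth. Rows N4 and N6 follow. ∎

## 6 Hardness results

### 6.1 Circulations in the grid

Let $\Gamma$ be the $(k+1)\times(k+1)$ grid, with arcs directed rightwards and downwards. It has $p$ vertices, and its arcs are numbered $1,\dots,q$.

> **Grid Circulation.** Given $k$, an integer $B$ in unary, and a set $S_a$ of integers in $(-B,B)$ for each arc $a$, choose $\varphi(a)\in S_a$ so that inflow equals outflow at every vertex. The parameter is $k$.

**Lemma 6.1.** *Grid Circulation is W[1]-hard.*

*Proof.* In Grid Tiling, each cell of a $k\times k$ array has a set of tiles, which are pairs of integers. One must choose a tile per cell so that horizontal neighbors agree in the first coordinate and vertical neighbors agree in the second. This is W[1]-hard [M; CFK+, Section 14.4].

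Identify the cells with the bounded faces of $\Gamma$, and number the tiles $1,\dots,N-1$. Give the cell $f=(i,j)$ the color $c(f)=(i\bmod2)+2(j\bmod2)$. A tile $x$ in $f$ has *potential* $xN^{c(f)}$. The outer face has one tile, of potential 0, compatible with everything.

Put $B=N^4$. Let $S_a$ consist of the differences "left potential minus right potential" over all compatible pairs of tiles on the two sides of $a$. A tiling gives a circulation, since these differences telescope around each vertex.

Conversely, given a circulation, fix for each arc a pair of tiles producing its value. At a vertex, each incident cell $f$ receives tiles $x_f$ and $x_f'$ from its two arcs there, taken in clockwise order. Conservation reads
$$\sum_f(x_f-x'_f)\,N^{c(f)}=0 .$$
The cells at a vertex have distinct colors and $|x_f-x'_f|<N$, so $x_f=x'_f$ for each of them. Hence all four arcs around a cell give it the same tile, and these tiles form a tiling. ∎

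A *local solution* at a vertex is a choice of allowed values on its arcs that satisfies conservation there. Each vertex has polynomially many, and we may assume that it has at least one. Below, *small* means bounded by a function of $k$, and *constant* means bounded absolutely.

**Lemma 6.2.** *Let $G_0$ have constant pathwidth, and let $J,J'$ be disjoint small sets of its vertices. Obtain $G$ by adding some edges between $J$ and $J'$. Then $\mathrm{pw}(G)$ is small, and each of $\Delta$, fvs and genus is small for $G$ if it is small for $G_0$. If all edges between $J$ and $J'$ are added, then $\mathrm{cw}(G)$ is constant.*

*Proof.* The number of added edges is small, which gives the first claims. For the last, take a clique expression for $G_0$ with a constant number of labels. Triple the labels to record membership in $J$, in $J'$, or in neither, and finish with the joins between $J$ and $J'$. ∎

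### 6.2 Embedding a tree

We prove N7–N10. Each vertex of $\Gamma$ will select a local solution and announce it through the lengths of paths.

**Spiders.** Fix a vertex $v$ with arcs $a_1,\dots,a_d$ in clockwise order, and number its local solutions $1,\dots,s$. A *spider* is a path $b_0b_1\dots b_{d+1}$, rooted at $b_0$, together with:

- a pendant path at $b_0$, the *antenna*;
- a pendant path at each $b_j$ with $1\le j\le d$, the *leg* for $a_j$;
- two leaves at $b_{d+1}$.

The size of a pendant path is its number of vertices. Put $L=2(q+1)B$ and $\Lambda=2L+s+4$. We use three kinds of spider.

- For the $i$-th local solution $x$, the spider $S_i$ has an antenna of size $\Lambda-i$. Its leg for $a$ has size $L+(2aB+x_a)$ if $v$ is the tail of $a$, and $L-(2aB+x_a)$ if $v$ is the head. Note that $0<2aB+x_a<L$.
- The spider $S_i^*$ has an antenna of size $\Lambda-i$ and legs of size $2L$.
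- The *junction* has an antenna of size $\Lambda$ and legs of size $L$. We call its legs *arms*, and their far ends *joints*.

Both $S_i$ and $S_i^*$ have height $\Lambda-i$. For $j\ge i$, the spider $S_j$ embeds into $S_i^*$, root to root.

**Combs.** Define rooted trees $C_i$ for the pattern and $D_i$ for the host by downward induction. Let $C_s=S_s$, and let $D_s$ be the junction. For $i<s$:

- $C_i$ has a new root with two subtrees, $C_{i+1}$ and the *tooth* $T_i$. The tooth is $S_i$ with a path of $s-i-1$ new vertices placed above its root.
- $D_i$ has a new root with two subtrees, $D_{i+1}$ and $U_i$. The tree $U_i$ is $C_{i+1}$ with every spider replaced by $S_i^*$.

Both $C_{i+1}$ and $T_i$ embed into $U_i$, root to root. In $C_1$ and $D_1$, all spider roots have depth $s-1$. All these trees are subcubic and have constant pathwidth, being built by a constant number of rounds of hanging trees from a path.

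**Lemma 6.3.** *For each $i$, the part of $C_1$ outside $S_i$, together with the root of $S_i$, embeds into $D_1$ so that root goes to root, the root of $S_i$ goes to the root of the junction, and the rest of the junction is unused.*

*Conversely, suppose $D_1$ is attached to the rest of a graph only at its root and its joints. If $C_1$ is embedded with root at root, and with the children of its root inside $D_1$, then some $S_i$ has its root at the root of the junction, and each of its legs enters the corresponding arm.*

*Proof.* For the first claim, send the root of $C_j$ to the root of $D_j$ for $j\le i$, and send $T_j$ into $U_j$ for $j<i$. If $i<s$, send $C_{i+1}$ into $U_i$, and send the path of $T_i$ along the roots of $D_{i+1},\dots,D_s$.

For the converse, let $i$ be largest such that the root of $C_i$ goes to the root of $D_i$. If $i=s$, then $S_s$ is at the junction. Otherwise, by maximality, the root of $T_i$ goes to the root of $D_{i+1}$. The tooth cannot turn into any $U_j$ with $j>i$: its antenna reaches depth $s-1+\Lambda-i$, whereas $U_j$ reaches only depth $s-1+\Lambda-j$. So the root of $S_i$ goes to the root of the junction.

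The vertices $b_1,\dots,b_{d+1}$ of $S_i$ have degree 3, while the antenna and the arms of the junction begin with vertices of degree 2. Hence each $b_j$ goes to $b_j$, and each leg enters its arm. ∎

**The construction.** For each $v$, put its tree $C_1$ into $H$ and its tree $D_1$ into $G$. In both graphs, add a vertex $r_v$ adjacent to the root, and a vertex $z_v$ adjacent to $r_v$. Then make the same one of three choices in both graphs:

- (i) add nothing;
- (ii) add an apex adjacent to all $z_v$;
- (iii) join the vertices $z_v$ into a path.

Pin each $r_v$ to its counterpart by Lemma 2.1. So far both graphs are forests of constant pathwidth, subcubic except possibly at the apex.

Each arc has a tail joint and a head joint. Obtain $G_{\min}$ by joining the two joints of every arc. Obtain $G_{\max}$ by joining every tail joint to every head joint.

**Lemma 6.4.** *A circulation gives an embedding into $G_{\min}$, and an embedding into $G_{\max}$ gives a circulation.*

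*Proof.* Given a circulation, use Lemma 6.3 to bring the corresponding spider to each junction. The two legs for an arc have total size $2L$, so they fit into its two joined arms.

Conversely, take an embedding into $G_{\max}$. It respects the pins. The root of $C_1$ cannot go to $z_v$, since $C_1$ would then be confined to the at most $p+1$ vertices consisting of the $z_u$ and the apex. So Lemma 6.3 selects a local solution at every vertex.

Let $x_a$ and $y_a$ be the values selected for $a$ by its tail and its head. The tail leg of $a$ fills its arm and has $2aB+x_a$ vertices left over. The head leg leaves $2aB+y_a$ vertices of its arm free.

All tail joints are thus occupied. So the tail leg of $a$ steps to the head joint of some arc $\sigma(a)$ and continues along that arm. The map $\sigma$ is a permutation, and
$$2aB+x_a\le2\sigma(a)B+y_{\sigma(a)} .$$
All values lie in $(-B,B)$, so $\sigma(a)\ge a$ for every $a$. Hence $\sigma$ is the identity and $x_a\le y_a$. Summing conservation over all vertices gives $\sum_ax_a=\sum_ay_a$. Therefore $x=y$, and this is a circulation. ∎

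*Proof of N7–N10.* By Lemma 6.2, all these hosts have small pathwidth, feedback vertex set number, degree and genus. They are connected. With choice (i), $G_{\min}$ is planar, because the arms leave each junction in the cyclic order of the arcs.

- N7: use (i) and $G_{\min}$. The host is subcubic and $\mathrm{cc}(H)=p$.
- N8: use (ii) and $G_{\min}$. Deleting the apex leaves a planar graph, so $\mathrm{hadw}(G)\le5$.
- N9: use (iii) and $G_{\min}$. The host is subcubic.
- N10: use (iii) and $G_{\max}$. The host has constant cliquewidth, and $H$ is a subcubic tree. ∎

### 6.3 Embedding a small planar graph

*Proof of N13.* Split each vertex of degree 4 in $\Gamma$ into one vertex for its in-arcs and one for its out-arcs. Join the first to the second by an arc allowing all integers in $(-2B,2B)$. This gives an equivalent circulation problem on a simple planar digraph with degrees 2 and 3. Number its arcs from 1.

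Start $H$ as the vertex–arc incidence graph. Start $G$ with a vertex $(a,x)$ for each allowed value $x$ of each arc $a$, and a vertex $(v,y)$ for each local solution $y$ at each vertex $v$. Join $(v,y)$ to $(a,y_a)$ for every arc $a$ at $v$.

For each arc $a$, add to both graphs a cycle of length $2a+1$ with a distinguished vertex $u_a$. Join $u_a$ to $a$ in $H$, and to all $(a,x)$ in $G$. The pattern is connected, planar, subcubic and small. A circulation clearly gives an embedding.

Conversely, the added cycles are the only odd cycles of $G$, since they are blocks and the rest is bipartite. So an embedding maps each added cycle to its counterpart, sends $u_a$ to $u_a$, and sends $a$ to some $(a,\varphi(a))$. A vertex $v$ goes to a common neighbor of the vertices $(a,\varphi(a))$ over its at least two arcs. This neighbor must be a local solution at $v$. Hence $\varphi$ is a circulation. ∎

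### 6.4 Embedding paths and caterpillars

We prove the remaining six rows. Put $Q=2^{4q+2}$ and $\ell=2BQ$.

**Gadgets for arcs.** For $x\in S_a$, put $i_x=(B+x)Q$. The gadget for $a$ has *ports* $t,t'$ at its tail and $h,h'$ at its head, and $2\ell$ inner vertices. There are two versions, both adapted from [MP].

- The *fan* is a path $t\,w_1\dots w_{2\ell}\,h$, with edges $t'w_{2i_x}$ and $h'w_{2i_x+1}$ for each $x\in S_a$.
- The *ladder* consists of two *rails* $t\,w_1\dots w_\ell\,h$ and $t'\,w'_1\dots w'_\ell\,h'$, with *rungs* $w_iw'_i$ for $i\in\{i_x,i_x+1\}$ and each $x\in S_a$.

Each version has constant pathwidth. Each can be drawn in a strip, with $t,t'$ at one end and $h,h'$ at the other.

A *cover* is a partition of the gadget into two paths whose ends are the four ports. It has *value* $x$ if one path joins $t$ to $t'$ through $2(B+x)Q$ inner vertices, so that the other joins $h$ to $h'$ through $2(B-x)Q$.

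**Lemma 6.5.** *Every $x\in S_a$ is the value of a cover. Every cover has a value in $S_a$, except for the two rails of a ladder. In all cases, the number of inner vertices on each path is divisible by $Q$.*

*Proof.* An inner vertex of degree 2 uses both its edges.

In the fan, $t'$ uses one edge, say to $w_{2i_x}$. That vertex also uses its edge to $w_{2i_x-1}$, which has degree 2. So $w_{2i_x+1}$ must use its edge to $h'$, and we get the cover of value $x$.

In the ladder, the two rungs for $x$ lie on a 4-cycle, and all four edges leaving this cycle are forced. So a cover uses either both rungs or both rail edges of the cycle. Using the rungs for two different values would close a cycle. Using them only for $x$ gives value $x$, and using none gives the rails.

The covers just described exist for every $x\in S_a$, and the divisibility is clear. ∎

**The construction.** Number the ports $1,\dots,4q$. Extend port $j$ to an *arm*, a path on $2^{j+1}$ vertices including the port. The orders of the arms are distinct powers of two with sum less than $Q$.

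Draw $\Gamma$ with its antidiagonals on horizontal lines, so that every arc joins consecutive lines. Stretch each vertex $v$ into a horizontal segment on which its arcs end at distinct points. Replace each arc by its gadget, drawn in a thin strip. At each end of the strip, lay the two arms along the segment, one pointing left and one pointing right.

The segment of $v$ now carries $2\deg(v)$ arms. The far ends of the first and last remain leaves. The far ends of the others are *left joints* or *right joints*, according to the direction of the arm.

Obtain the connected planar graph $G_{\min}$ by joining each right joint to the next left joint on its segment. Obtain $G_{\max}$ by joining every right joint to every left joint.

Let $\alpha_v$ be the total order of the arms on the segment of $v$. The pattern $H$ consists of one path $H_v$ on $\alpha_v+2BQ\deg(v)$ vertices for each $v$. The pattern and the hosts have the same number of vertices.

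**Lemma 6.6.** *A circulation gives an embedding into $G_{\min}$ in which each $H_v$ joins the two leaves of the segment of $v$. An embedding into $G_{\max}$ gives a circulation.*

*Proof.* Suppose each gadget $a$ is covered with a value $\varphi(a)$. The arms of $v$ and the gadget paths between its ports contain, in total,
$$\alpha_v+2BQ\deg(v)+2Q\Big(\sum_{a\text{ leaving }v}\varphi(a)-\sum_{a\text{ entering }v}\varphi(a)\Big)\tag{1}$$
vertices. In $G_{\min}$ these pieces form a path between the two leaves of the segment. If $\varphi$ is a circulation, this path has the order of $H_v$, which proves the first claim.

Now take an embedding into $G_{\max}$. It is a bijection on vertices, so the $2p$ leaves of the host are the images of the $2p$ ends of the paths. Every other vertex uses exactly two edges. Each edge of an arm meets a vertex of degree 2 and is therefore used. Thus each port uses exactly one edge of its gadget, and the used edges of each gadget form a cover.

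By Lemma 6.5, the image of $H_v$ consists of whole arms and a number of inner gadget vertices divisible by $Q$. Its order is $\alpha_v$ modulo $Q$. By uniqueness of binary expansion, it contains precisely the arms of $v$.

So in each gadget, $t$ and $t'$ lie on the path of the tail, while $h$ and $h'$ lie on the path of the head. This excludes the rails, and each gadget has a value $\varphi(a)\in S_a$. Comparing (1) with the order of $H_v$ gives conservation at $v$. ∎

*Proof of N14–N17.* The construction has size $2^{O(k^2)}B$, and $\mathrm{cc}(H)=p$. Apply Lemma 6.2, with $G_0$ the disjoint union of the gadgets and their arms. A fan becomes a forest after deleting $t'$ and $h'$, and a ladder is subcubic.

The host $G_{\min}$ gives N14 with fans, and N15 with ladders, in which case it is subcubic. The host $G_{\max}$ gives N16 with fans and N17 with ladders. ∎

*Proof of N11 and N12.* Order the segments of $G_{\min}$ like a snake, traversing the horizontal lines alternately rightwards and leftwards. Add vertices $c_0,\dots,c_p$. Join $c_{i-1}$ to the entry leaf of the $i$-th segment, and $c_i$ to its exit leaf. Then give each $c_i$ a new leaf. The host stays planar, since the new connections run along the lines or around their ends.

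Chain the paths $H_v$ in the same order and in the same way. The new pattern is a subcubic caterpillar. By Lemma 6.6, a circulation gives an embedding.

Conversely, the two new graphs have equal order and exactly $p+1$ leaves each. So an embedding maps the leaves onto the leaves, and hence the vertices $c_i$ onto the vertices $c_i$, as sets. Deleting all of these leaves an embedding of $H$ into $G_{\min}\subseteq G_{\max}$, which gives a circulation.

The host still has small pathwidth. With fans it has small feedback vertex set number, proving N11. With ladders it is subcubic, proving N12. ∎

This completes the proof of Theorem 1.1.

## 7 Conclusions

The proofs give slightly more than Table 1 records. In P9–P11, the host parameters $\Delta(G)$ and $\mathrm{fvs}(G)$ can be replaced in the multiplier by $\Delta(H)$ and the cycle rank of $G$. Row P8 holds with multiplier $2^{O(\mathrm{cc}(H))}$. Rows N11 and N12 hold for spanning caterpillars with a small number of leaves. As in [MP], the algorithm for P8 is randomized, and we have not addressed whether it can be derandomized.
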